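\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\oP}{o_{\mathbb{P}}}
\newcommand{\OP}{O_{\mathbb{P}}}
\newcommand{\sT}{{\mathsf T}}
\newcommand{\proj}{{\mathsf P}}
\newcommand{\RF}{{\mathsf{RF}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diag}{\operatorname{diag}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\title{Generalization error of random features ridge regression:\\
a short proof via a near-isometric factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider fitting a linear combination of $N$ randomly drawn functions to $n$ noisy samples of a
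target $f$, by ridge regression. Mei, Misiakiewicz and Montanari determined the test error of this
method under hypercontractivity and spectral gap conditions. Asymptotically, it is the squared norm
of the part of $f$ orthogonal to the first $\ell$ eigenfunctions of the underlying kernel, where
$\ell$ is dictated by $\min(n,N)$.

We give a short proof of their theorem, in both the overparametrized and the underparametrized
regimes. The feature matrix factors exactly into an approximate isometry and an explicit two-block
matrix, and the estimator can be read off from this factorization in a few lines. We need no
analysis of singular vectors and no term-by-term expansion of the risk. The only random matrix
result that we import is Rudelson's inequality for sample covariance matrices. The argument also
uses fewer assumptions, allows larger ridge parameters, and requires no moment of $f$ beyond the
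second.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}

Suppose that we observe $y_i=f(x_i)+\eps_i$ at independent points $x_1,\dots,x_n$, and wish to
predict $f$ at a new point. The random features method \cite{RR07} draws independent weights
$\theta_1,\dots,\theta_N$, and searches for a predictor in the span of the functions
$\sigma(\,\cdot\,,\theta_i)$. When the coefficients are fitted by least squares with an $\ell_2$
penalty, one speaks of random features ridge regression (RFRR).

The behavior of RFRR is governed by the singular value expansion
$\sigma(x,\theta)=\sum_j\lambda_j\psi_j(x)\phi_j(\theta)$. The main theorem of Mei, Misiakiewicz
and Montanari \cite[Theorem 1]{MMM22} concerns a class of high-dimensional problems in which $n$
and $N$ are well separated. It states that RFRR learns the components of $f$ along
$\psi_1,\dots,\psi_\ell$ and no others, with $\ell$ depending on the smaller of $n$ and $N$. This
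remains true for the minimum norm interpolator.

The original proof expands the risk into five random terms. To control them, it locates the
singular values and singular vectors of the $n\times N$ feature matrix. This step uses Weyl's
inequality, Wedin's $\sin\Theta$ theorem, and an explicit description of the null space of a spiked
matrix. A list of resolvent estimates is then derived from the singular value decomposition
\cite[Appendices B.1--B.3]{MMM22}. Our purpose is to show that all of this can be bypassed.

\subsection{Summary of main results}

The assumptions are stated in Section \ref{sec:assumptions}. Informally, they require that
$(1)$~combinations of leading eigenfunctions have comparable moments of all orders;
$(2)$~the kernel with its first $\ell$ modes removed is nearly constant on the diagonal; and
$(3)$~the level $s^2=\min(n,N)^{-1}\sum_{j>\ell}\lambda_j^2$ falls in a gap of the spectrum,
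$\lambda_{\ell+1}\ll s\ll\lambda_\ell$. Under these conditions, we prove that the RFRR predictor is
close in $L^2$ to the projection of $f$ onto $\psi_1,\dots,\psi_\ell$. Three points describe the
argument.

\begin{description}
\item[An exact factorization.] Write the normalized feature matrix as $Z=\Psi D\Phi^\sT+W$, where
the first term collects the leading $\ell$ modes and $D=\diag(\lambda_1,\dots,\lambda_\ell)$. For
$N\ll n$ we use the identity
\[
Z=VL,\qquad V=\big[\,\Psi,\ W/s\,\big],\qquad L=\begin{bmatrix}D\Phi^\sT\\ sI\end{bmatrix},
\]
and for $n\ll N$ we use the same identity for $Z^\sT$. The matrix $V$ is tall and has
conditionally independent rows, with second moment close to a multiple of the identity. This gives
$V^\sT V\approx I$. The large and widely spread values $\lambda_1,\dots,\lambda_\ell$ appear only
in $L$, so they never multiply an error term.

\item[A direct analysis of the estimator.] For $n\ll N$, we multiply the stationarity condition by
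$\Psi^\sT$. For $N\ll n$, we compare the ridge objective with its value at one explicit
competitor. In both cases signal and noise are handled together.

\item[A stronger statement.] The error bound in \cite{MMM22} involves an $L^{2+\eta}$ norm of the
target, and the assumptions involve two spectral levels, one for $n$ and one for $N$. We need only
the $L^2$ norm and one level. Our bound is also uniform over a longer interval of ridge parameters.
\end{description}

The complete proof occupies Appendices \ref{app:concentration} and \ref{app:proof}. It includes
the concentration of the kernel matrix, and invokes no lemma of \cite{MMM22}.

\subsection{Related literature}

The limits $n=\infty$ and $N=\infty$ were first analyzed, on the sphere, in \cite{GMMM21}. The
result for finite $n$ and $N$ is due to \cite{MMM22}, and the lecture notes
\cite[Section 4.2]{MM23} give an exposition with a proof sketch. To our knowledge, the original
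proof is the only complete one in this generality.

Later work obtains finer information under other hypotheses. Hu, Lu and Misiakiewicz \cite{HLM24}
compute exact asymptotics on the sphere, for a positive ridge parameter and targets with random
high-degree coefficients. Defilippis, Loureiro and Misiakiewicz \cite{DLM24} derive deterministic
equivalents, assuming a positive ridge parameter and concentration of all quadratic forms in the
eigenfunctions. Wang and Zhu \cite{WZ22} treat the overparametrized regime with Gaussian weights
and nearly orthogonal data. None of these results contains the theorem considered here.

Several of our ingredients are borrowed. Splitting the spectrum, so that its tail acts as an
additional ridge penalty, is a familiar device \cite{BLLT20,GMMM21,MMM22}. It leads to short
deterministic bias and variance bounds for kernel regression in \cite{MKDM22}. The blocks of our
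estimate $V^\sT V\approx I$ are, in substance, established in \cite[Appendix B.4]{MMM22}, also by
Rudelson's inequality. The contribution here is to use $V$ as a factor of $Z$, which makes the
spectral analysis of $Z$ unnecessary.

Our bound on the kernel matrix follows the strategy of \cite[Appendix A.5]{MMM22}: a Frobenius norm
bound for the far tail, and decoupling for the rest. Combining decoupling with Rudelson's
inequality and a self-bounding step goes back at least to \cite[Theorem 5.62]{Ver12}. We shorten
this step by projecting one half of the sample onto the span of the other half. Kaushik, Romberg
and Muthukumar \cite{KRM25} give another simple approach to kernel matrices, based on decoupling of
$U$-statistics; it does not address the random features estimator. Finally, the symmetrization in
Lemma \ref{lem:sampling} and the comparison with a competitor in Appendix \ref{sec:under} are
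standard techniques.

\subsection{Notations}

The symbol $\|\cdot\|$ stands for the Euclidean norm of a vector and the operator norm of a matrix.
For a random vector $\xi$, we set $\|\xi\|_{L^r}=(\E\|\xi\|^r)^{1/r}$. All objects depend on an
index $d$, which we suppress, and limits are taken as $d\to\infty$. We write $\OP$ and $\oP$ for
the usual order relations in probability; for vectors and matrices, they refer to the norm. The
letter $C$ denotes an absolute constant, not always the same.

\section{Generalization error of random features ridge regression}

We fix the model in Section \ref{sec:model} and list the assumptions in Section
\ref{sec:assumptions}. Section \ref{sec:theorem} states the result and derives the theorem of
\cite{MMM22} from it.

\subsection{The model and its spectral decomposition}
\label{sec:model}

Let $(\mathcal X,\nu)$ and $(\Omega,\tau)$ be probability spaces, and let
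$\sigma\in L^2(\nu\otimes\tau)$. We expand
\[
\sigma(x,\theta)=\sum_{j\ge1}\lambda_j\psi_j(x)\phi_j(\theta),\qquad
\lambda_1\ge\lambda_2\ge\dots\ge0,
\]
with $(\psi_j)$ orthonormal in $L^2(\nu)$ and $(\phi_j)$ orthonormal in $L^2(\tau)$. Any signs are
absorbed into the $\phi_j$. Let $\proj_{\le\ell}$ be the orthogonal projection onto the span of
$\psi_1,\dots,\psi_\ell$, and let $\proj_{>\ell}=I-\proj_{\le\ell}$. We write $\sigma_{>\ell}$ for
$\sigma$ minus its first $\ell$ terms, and define
\begin{align*}
H_{>\ell}(x,x')&=\E_\theta[\sigma_{>\ell}(x,\theta)\sigma_{>\ell}(x',\theta)]
=\sum_{j>\ell}\lambda_j^2\psi_j(x)\psi_j(x'),\\
U_{>\ell}(\theta,\theta')&=\E_x[\sigma_{>\ell}(x,\theta)\sigma_{>\ell}(x,\theta')]
=\sum_{j>\ell}\lambda_j^2\phi_j(\theta)\phi_j(\theta').
\end{align*}
Both kernels have trace
$\kappa_{>\ell}=\sum_{j>\ell}\lambda_j^2=\E H_{>\ell}(x,x)=\E U_{>\ell}(\theta,\theta)$.

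The covariates $x_1,\dots,x_n\sim\nu$, the weights $\theta_1,\dots,\theta_N\sim\tau$ and the noise
variables $\eps_1,\dots,\eps_n$ are all independent. The $\eps_i$ are identically distributed, with
mean zero and variance $\sigma_\eps^2$. Given $y_i=f(x_i)+\eps_i$ with $f\in L^2(\nu)$, the RFRR
predictor is $\hat f_\lambda=N^{-1}\sum_{j\le N}\hat a_j\sigma(\,\cdot\,,\theta_j)$, where $\hat a$
minimizes
\begin{equation}\label{eq:ridge}
\sum_{i=1}^n\Big(y_i-\frac1N\sum_{j=1}^N a_j\sigma(x_i,\theta_j)\Big)^2+\frac\lambda N\|a\|^2 .
\end{equation}
For $\lambda=0$ we take the minimizer of least norm. The test error is
$R_\RF(f,\lambda)=\|f-\hat f_\lambda\|_{L^2(\nu)}^2$.

\subsection{Assumptions}
\label{sec:assumptions}

Set $p=\min(n,N)$ and $q=\max(n,N)$. As in \cite{MMM22}, we work in the limit $n,N\to\infty$.
Either $n\le N$ for all large $d$ (the overparametrized regime), or $N<n$ for all large $d$ (the
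underparametrized regime). The assumptions involve integers $1\le\ell\le u$, which depend on $d$,
and a fixed $\delta>0$. They are required for all large $d$.

\begin{assumption}[Concentration of the feature map]\label{ass:conc}
\leavevmode
\begin{itemize}
\item[(a)] (Hypercontractivity.) For each integer $r\ge1$ there is a constant $C_r$ such that
$\|g\|_{L^{2r}}\le C_r\|g\|_{L^2}$, for all $g$ in the span of $\psi_1,\dots,\psi_u$ and all $g$ in
the span of $\phi_1,\dots,\phi_u$.
\item[(b)] (Spread of the far tail.) We have
$p^{2+\delta}\sum_{j>u}\lambda_j^4\le\kappa_{>u}^2$.
\item[(c)] (One moment of the far tail.) For a fixed integer $k\ge1$ and a fixed $\delta_0>0$,
\[
\|\sigma_{>u}\|_{L^{2k}(\nu\otimes\tau)}^2=O(p^{2\delta_0})\,\kappa_{>u},\qquad
\bar\rho:=p^{1+2\delta_0}q^{1/k-1}\log q\to0 .
\]
\item[(d)] (Diagonal entries.) If $n\le N$, then
$\max_{i\le n}|H_{>\ell}(x_i,x_i)-\kappa_{>\ell}|=\oP(\kappa_{>\ell})$. If $N<n$, then
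$\max_{i\le N}|U_{>\ell}(\theta_i,\theta_i)-\kappa_{>\ell}|=\oP(\kappa_{>\ell})$.
\end{itemize}
\end{assumption}

\begin{assumption}[Spectral gap at level $\ell$]\label{ass:gap}
We have $\ell\le p^{1-\delta}$, $\lambda_{\ell+1}>0$, and
\[
\frac{\kappa_{>\ell}}{\lambda_\ell^2}\le p^{1-\delta},\qquad
p^{1+\delta}\le\frac{\kappa_{>\ell}}{\lambda_{\ell+1}^2}.
\]
\end{assumption}

\begin{remark}\label{rmk:compare}
Assumptions 1 and 2 of \cite{MMM22} involve a level $\mathsf m$ attached to $n$ and a level
$\mathsf M$ attached to $N$. They imply ours, with $\ell=\mathsf m$ in the overparametrized regime
and $\ell=\mathsf M$ in the underparametrized regime. Indeed, parts (a) and (c) above are their
conditions 1(a) and 1(c). Part (b) is their 1(b) with $q$ lowered to $p$, and part (d) is one of
the two conditions in their 1(d). Assumption \ref{ass:gap} is their 2(a)(i) or 2(b)(i), according
to the regime. For $\delta$ we take the smallest of the exponents in these conditions. Their
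conditions 2(a)(ii) and 2(b)(ii) are not needed.
\end{remark}

\subsection{The main theorem}
\label{sec:theorem}

\begin{theorem}[RFRR acts as a projection]\label{thm:main}
Let Assumptions \ref{ass:conc} and \ref{ass:gap} hold, and let
$\lambda_\star=o(n\lambda_\ell^2)$. Then, for any sequence of targets $f\in L^2(\nu)$,
\begin{align}
\sup_{0\le\lambda\le\lambda_\star}\|\hat f_\lambda-\proj_{\le\ell}f\|_{L^2}^2
&=\oP(1)\cdot\big(\|f\|_{L^2}^2+\sigma_\eps^2\big),\label{eq:projection}\\
\sup_{0\le\lambda\le\lambda_\star}\big|R_\RF(f,\lambda)-\|\proj_{>\ell}f\|_{L^2}^2\big|
&=\oP(1)\cdot\big(\|f\|_{L^2}^2+\sigma_\eps^2\big).\label{eq:risk}
\end{align}
\end{theorem}

We prove this in Appendix \ref{app:proof}. The original statement is a special case.

\begin{corollary}[Theorem 1 of \cite{MMM22}]\label{cor:original}
Let Assumptions 1 and 2 of \cite{MMM22} hold at level $(N,\mathsf M,n,\mathsf m)$. Consider either
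of the following cases, where $\delta'>0$ is fixed.
\begin{itemize}
\item[(a)] (Overparametrized regime.) $N\ge d^{\delta'}n$, $\ell=\mathsf m$, and
$\lambda_\star=o(\kappa_{>\mathsf m})$.
\item[(b)] (Underparametrized regime.) $n\ge d^{\delta'}N$, $\ell=\mathsf M$, and
$\lambda_\star=o(n\kappa_{>\mathsf M}/N)$.
\end{itemize}
Then for any $\lambda\in[0,\lambda_\star]$ and any fixed $\eta,\epsilon>0$, with probability
tending to one,
\[
\big|R_\RF(f,\lambda)-\|\proj_{>\ell}f\|_{L^2}^2\big|
\le\epsilon\big(\|f\|_{L^2}^2+\|\proj_{>\ell}f\|_{L^{2+\eta}}^2+\sigma_\eps^2\big).
\]
\end{corollary}

\begin{proof}
Our assumptions hold by Remark \ref{rmk:compare}. In both cases
$\lambda_\star=o(n\kappa_{>\ell}/p)$, and $\kappa_{>\ell}/p\le\lambda_\ell^2$ by Assumption
\ref{ass:gap}. Hence Eq.~\eqref{eq:risk} applies.
\end{proof}

\subsection{Examples: The sphere and the hypercube}

Let $\nu=\tau$ be uniform on the sphere of radius $\sqrt d$ in $\R^d$ or on $\{-1,+1\}^d$, and let
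$\sigma(x,\theta)=\bar\sigma(\langle x,\theta\rangle/\sqrt d)$. Suppose that
$d^{\mathsf s+\delta}\le p\le d^{\mathsf s+1-\delta}$ for an integer $\mathsf s$. Under the
conditions on $\bar\sigma$, $n$ and $N$ in \cite[Theorem 2]{MMM22}, the assumptions are verified in
Appendix D of that paper, and $\proj_{\le\ell}$ is the projection onto polynomials of degree at
most $\mathsf s$. Theorem \ref{thm:main} then shows that RFRR recovers the best polynomial
approximation of degree $\mathsf s$, for every sequence of targets bounded in $L^2$. This includes
normalized indicators of sets of vanishing measure, whose $L^{2+\eta}$ norms diverge.

\begin{thebibliography}{GMMM21}

\bibitem[BLLT20]{BLLT20}
P.~L. Bartlett, P.~M. Long, G.~Lugosi, and A.~Tsigler, \emph{Benign overfitting in linear
regression}, Proc. Natl. Acad. Sci. USA \textbf{117} (2020), 30063--30070.

\bibitem[DLM24]{DLM24}
L.~Defilippis, B.~Loureiro, and T.~Misiakiewicz, \emph{Dimension-free deterministic equivalents and
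scaling laws for random feature regression}, arXiv:2405.15699 (2024).

\bibitem[GMMM21]{GMMM21}
B.~Ghorbani, S.~Mei, T.~Misiakiewicz, and A.~Montanari, \emph{Linearized two-layers neural networks
in high dimension}, Ann. Statist. \textbf{49} (2021), 1029--1054.

\bibitem[HLM24]{HLM24}
H.~Hu, Y.~M. Lu, and T.~Misiakiewicz, \emph{Asymptotics of random feature regression beyond the
linear scaling regime}, arXiv:2403.08160 (2024).

\bibitem[KRM25]{KRM25}
C.~Kaushik, J.~Romberg, and V.~Muthukumar, \emph{A general technique for approximating
high-dimensional empirical kernel matrices}, arXiv:2511.03892 (2025).

\bibitem[MKDM22]{MKDM22}
A.~D. McRae, S.~Karnik, M.~A. Davenport, and V.~Muthukumar, \emph{Harmless interpolation in
regression and classification with structured features}, AISTATS, 2022; arXiv:2111.05198.

\bibitem[MM23]{MM23}
T.~Misiakiewicz and A.~Montanari, \emph{Six lectures on linearized neural networks},
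arXiv:2308.13431 (2023).

\bibitem[MMM22]{MMM22}
S.~Mei, T.~Misiakiewicz, and A.~Montanari, \emph{Generalization error of random features and kernel
methods: hypercontractivity and kernel matrix concentration}, Appl. Comput. Harmon. Anal.
\textbf{59} (2022), 3--84. Our numbering refers to arXiv:2101.10588 (January 2021).

\bibitem[RR07]{RR07}
A.~Rahimi and B.~Recht, \emph{Random features for large-scale kernel machines}, Advances in Neural
Information Processing Systems \textbf{20}, 2007.

\bibitem[Rud99]{Rud99}
M.~Rudelson, \emph{Random vectors in the isotropic position}, J. Funct. Anal. \textbf{164} (1999),
60--72.

\bibitem[Ver12]{Ver12}
R.~Vershynin, \emph{Introduction to the non-asymptotic analysis of random matrices}, Compressed
Sensing, Cambridge Univ. Press, 2012, pp.~210--268; arXiv:1011.3027.

\bibitem[WZ22]{WZ22}
Z.~Wang and Y.~Zhu, \emph{Overparameterized random feature regression with nearly orthogonal data},
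arXiv:2211.06077 (2022).

\end{thebibliography}

\appendix

\section{Concentration of sample covariance and kernel matrices}
\label{app:concentration}

From now on we abbreviate $\kappa=\kappa_{>\ell}$. Section \ref{sec:sampling} records a sampling
lemma, and Section \ref{sec:kernel} applies it to the kernel matrix.

\subsection{Averages of independent vectors}
\label{sec:sampling}

Let $\xi_1,\dots,\xi_h$ be independent copies of a finite-dimensional random vector $\xi$, and put
\[
\Sigma=\E[\xi\xi^\sT],\qquad \hat\Sigma=\frac1h\sum_{i=1}^h\xi_i\xi_i^\sT,\qquad
\Gamma=\E\max_{i\le h}\|\xi_i\|^2 .
\]
We use Rudelson's inequality \cite{Rud99} in the form given in \cite[Theorem 5.48]{Ver12}:
\begin{equation}\label{eq:rudelson}
\E\|\hat\Sigma-\Sigma\|\le
C\Big(\sqrt{\frac{\|\Sigma\|\,\Gamma\log(2h)}{h}}+\frac{\Gamma\log(2h)}{h}\Big).
\end{equation}

\begin{lemma}[Sampling]\label{lem:sampling}
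For $r\ge1$, let $\rho=h^{1/r-1}\log(2h)\,\|\xi\|_{L^{2r}}^2$.
\begin{itemize}
\item[(a)] $\E\|\hat\Sigma-\Sigma\|\le C(\sqrt{\|\Sigma\|\rho}+\rho)$.
\item[(b)] $\E\|\hat\Sigma\|\le C(\|\Sigma\|+\rho)$. This also holds when $\xi$ is a random
square-summable sequence.
\item[(c)] If $(\xi_i,Y_i)$ are independent copies of $(\xi,Y)$ with $Y$ real, then
\[
\E\Big\|\frac1h\sum_{i=1}^hY_i\xi_i-\E[Y\xi]\Big\|\le C\sqrt\rho\,\|Y\|_{L^2}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
We have $\Gamma\le(h\E\|\xi\|^{2r})^{1/r}$, so $\Gamma\log(2h)/h\le\rho$. Thus (a) and (b) follow
from Eq.~\eqref{eq:rudelson}. For sequences, keep finitely many coordinates, which increases
neither $\|\Sigma\|$ nor $\rho$, and use monotone convergence. For (c), symmetrize with independent
random signs and apply Cauchy--Schwarz, first over the signs and then over the sample. This bounds
the left-hand side by
\[
\frac2h\,\E\Big(\sum_iY_i^2\|\xi_i\|^2\Big)^{1/2}
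\le\frac2h\,\E\Big[\max_i\|\xi_i\|\Big(\sum_iY_i^2\Big)^{1/2}\Big]
\le2\sqrt{\Gamma/h}\;\|Y\|_{L^2}.\qedhere
\]
\end{proof}

To estimate $\rho$, we will use Minkowski's inequality in $L^r$. If $\xi^{(j)}$ are the coordinates
of $\xi$ in an orthonormal basis, it gives
\begin{equation}\label{eq:minkowski}
\|\xi\|_{L^{2r}}^2\le\sum_j\|\xi^{(j)}\|_{L^{2r}}^2 .
\end{equation}

\subsection{Structure of the kernel matrix}
\label{sec:kernel}

\begin{proposition}[The high-degree kernel matrix is nearly scalar]\label{prop:kernel}
Let Assumptions \ref{ass:conc} and \ref{ass:gap} hold. If $n\le N$, then
$(H_{>\ell}(x_i,x_j))_{i,j\le n}=\kappa I_n+\oP(\kappa)$. If $N<n$, then
$(U_{>\ell}(\theta_i,\theta_j))_{i,j\le N}=\kappa I_N+\oP(\kappa)$.
\end{proposition}

\begin{proof}
The two claims are symmetric, so take $p=n$. Assumption \ref{ass:conc}(d) handles the diagonal. Off
the diagonal, the modes $j>u$ contribute a matrix whose expected squared Frobenius norm is at most
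$n^2\sum_{j>u}\lambda_j^4\le n^{-\delta}\kappa^2$, by Assumption \ref{ass:conc}(b).

It remains to treat the modes $\ell<j\le u$. Let $A$ be the matrix with rows
$v_i=(\lambda_j\psi_j(x_i))_{\ell<j\le u}$, and let $\Delta$ be the off-diagonal part of $AA^\sT$.
We must show that $\|\Delta\|=\oP(\kappa)$. Note that
$m:=\max_i\|v_i\|^2\le\max_iH_{>\ell}(x_i,x_i)=\OP(\kappa)$.

\medskip\noindent\textbf{Step 1. Decouple and project.}
For $T\subseteq\{1,\dots,n\}$, let $\Pi_T$ be the coordinate projection onto $T$, and let $Q_T$ be
the orthogonal projection onto the span of $\{v_i:i\notin T\}$. Write $\E_T$ for the average over
all subsets $T$. Two distinct indices satisfy $i\in T$, $j\notin T$ for a quarter of the subsets,
so
\[
\Delta=4\,\E_T\big[\Pi_TAA^\sT\Pi_{T^c}\big]=4\,\E_T\big[(\Pi_TAQ_T)A^\sT\Pi_{T^c}\big].
\]
With $\omega=\E_T\|\Pi_TAQ_T\|^2$, this yields
$\|\Delta\|^2\le16\,\omega\|A\|^2\le16\,\omega(m+\|\Delta\|)$. Therefore
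$\|\Delta\|\le16\,\omega+4\sqrt{\omega m}$, and it is enough to prove that $\E\omega=o(\kappa)$.

\medskip\noindent\textbf{Step 2. Bound $\omega$.}
Fix a nonempty $T$ and condition on $(x_i)_{i\notin T}$. The vectors $Q_Tv_i$, $i\in T$, are then
i.i.d.\ in a fixed subspace of dimension at most $n$. For a fixed unit vector $e$, the variable
$\langle e,v_i\rangle$ is a combination of $\psi_{\ell+1}(x_i),\dots,\psi_u(x_i)$ with $L^2$ norm
at most $\lambda_{\ell+1}$. Its $L^{2r}$ norm is thus at most $C_r\lambda_{\ell+1}$. It follows
that $\xi=Q_Tv_i$ has $\|\Sigma\|\le\lambda_{\ell+1}^2$ and, by Eq.~\eqref{eq:minkowski},
$\|\xi\|_{L^{2r}}^2\le nC_r^2\lambda_{\ell+1}^2$. Lemma \ref{lem:sampling}(b) with $h=|T|\le n$
gives
\[
\E\|\Pi_TAQ_T\|^2=\E\Big\|\sum_{i\in T}(Q_Tv_i)(Q_Tv_i)^\sT\Big\|
\le Cn\lambda_{\ell+1}^2\big(1+C_r^2n^{1/r}\log(2n)\big).
\]
By Assumption \ref{ass:gap}, $n\lambda_{\ell+1}^2\le n^{-\delta}\kappa$. For fixed $r>1/\delta$,
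the bound is therefore $o(\kappa)$, uniformly in $T$.
\end{proof}

\section{Generalization error of random features: Proof of Theorem \ref{thm:main}}
\label{app:proof}

Section \ref{sec:factor} introduces the factorization and states the estimates that we need.
Sections \ref{sec:over} and \ref{sec:under} deduce the theorem in the two regimes. The estimates
themselves are proved in Section \ref{sec:structure}.

\subsection{Factorization of the feature matrix}
\label{sec:factor}

\noindent\textbf{Step 1. Rescale the problem.}
The predictor is linear in the responses, so we may assume
$\E y_1^2=\|f\|_{L^2}^2+\sigma_\eps^2=1$. Set
\[
s^2=\kappa/p,\qquad \gamma=\lambda/n,\qquad t^2=s^2+\gamma .
\]
Assumption \ref{ass:gap} and the condition on $\lambda_\star$ give
\begin{equation}\label{eq:scales}
\lambda_{\ell+1}^2\le p^{-\delta}s^2,\qquad
\sup_{0\le\lambda\le\lambda_\star}t/\lambda_\ell\to0 .
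\end{equation}
Let $D=\diag(\lambda_1,\dots,\lambda_\ell)$, and define
\begin{align*}
\Psi&=\frac{(\psi_j(x_i))_{i\le n,\,j\le\ell}}{\sqrt n}, &
\Phi&=\frac{(\phi_j(\theta_i))_{i\le N,\,j\le\ell}}{\sqrt N}, &
y&=\frac{(y_i)_{i\le n}}{\sqrt n},\\
W&=\frac{(\sigma_{>\ell}(x_i,\theta_j))_{i\le n,\,j\le N}}{\sqrt{nN}}, &
U&=\frac{(U_{>\ell}(\theta_i,\theta_j))_{i,j\le N}}{N}, &
\beta&=(\langle f,\psi_j\rangle_{L^2})_{j\le\ell}.
\end{align*}
Then $\|\beta\|\le1$ and $\|y\|=\OP(1)$. The normalized feature matrix is $Z=\Psi D\Phi^\sT+W$.
Dividing Eq.~\eqref{eq:ridge} by $n$, we see that $a=\hat a/\sqrt N$ minimizes
\[
J(a')=\|y-Za'\|^2+\gamma\|a'\|^2 .
\]
The coefficients of $\hat f_\lambda$ on $\psi_1,\dots,\psi_\ell$ form the vector
$\hat\beta=D\Phi^\sT a$, and its remaining part is
$N^{-1/2}\sum_ja_j\sigma_{>\ell}(\,\cdot\,,\theta_j)$. By orthogonality,
\begin{equation}\label{eq:error}
\|\hat f_\lambda-\proj_{\le\ell}f\|_{L^2}^2=\|\hat\beta-\beta\|^2+a^\sT Ua .
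\end{equation}
We will show that both terms are $\oP(1)$, which is Eq.~\eqref{eq:projection}. Equation
\eqref{eq:risk} then follows, since
$f-\hat f_\lambda=\proj_{>\ell}f-(\hat f_\lambda-\proj_{\le\ell}f)$ and
$\|\proj_{>\ell}f\|_{L^2}\le1$.

\medskip\noindent\textbf{Step 2. Factor $Z$.}
Define $V\in\R^{q\times(\ell+p)}$ and $L\in\R^{(\ell+p)\times p}$ as follows:
\begin{align*}
&\text{if } n\le N: & V&=\big[\,\Phi,\ W^\sT/s\,\big], &
L&=\begin{bmatrix}D\Psi^\sT\\ sI_n\end{bmatrix}, &\text{so that } Z^\sT&=VL;\\
&\text{if } N<n: & V&=\big[\,\Psi,\ W/s\,\big], &
L&=\begin{bmatrix}D\Phi^\sT\\ sI_N\end{bmatrix}, &\text{so that } Z&=VL.
\end{align*}

\begin{proposition}[Structure of the factors]\label{prop:structure}
Under Assumptions \ref{ass:conc} and \ref{ass:gap}, with $\E y_1^2=1$:
\begin{itemize}
\item[(a)] $\Psi^\sT\Psi=I+\oP(1)$, $\Phi^\sT\Phi=I+\oP(1)$, and $\Psi^\sT y=\beta+\oP(1)$.
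\item[(b)] $V^\sT V=I+\oP(1)$.
\item[(c)] If $n\le N$, then $\|U\|=\oP(s^2)$.
\item[(d)] If $N<n$, then $\|U\|=\OP(s^2)$ and $V^\sT y=b+\oP(1)$, where
$b=(\beta,0)\in\R^{\ell+N}$.
\end{itemize}
\end{proposition}

In the next two sections we work on the event that $V^\sT V\succeq I/2$ and
$\Phi^\sT\Phi\succeq I/2$, whose probability tends to one. Nothing in Proposition
\ref{prop:structure} depends on $\lambda$. For this reason, all the estimates below are uniform
over $\lambda\in[0,\lambda_\star]$.

\subsection{Proof of Theorem \ref{thm:main} in the overparametrized regime}
\label{sec:over}

Since $Z^\sT=VL$ and $L^\sT L\succeq s^2I$, we have
$ZZ^\sT+\gamma I\succeq\frac12L^\sT L+\gamma I\succeq\frac12t^2I$. Hence
$w=(ZZ^\sT+\gamma I)^{-1}y$ is well defined, also for $\gamma=0$, and
\[
a=Z^\sT w=VLw,\qquad y=Za+\gamma w=\Psi\hat\beta+Wa+\gamma w .
\]
Moreover, $\langle w,y\rangle=\|a\|^2+\gamma\|w\|^2$, so that
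\begin{equation}\label{eq:energy}
\tfrac12\|Lw\|^2\le\|a\|^2\le\langle w,y\rangle\le2\|y\|^2/t^2=\OP(1/t^2).
\end{equation}
Proposition \ref{prop:structure}(c) and $s\le t$ now give $a^\sT Ua=\oP(1)$.

By Proposition \ref{prop:structure}(b) and Eq.~\eqref{eq:energy},
$V^\sT a=V^\sT VLw=Lw+\oP(1/t)$. The last $n$ coordinates of this relation read
$Wa/s=sw+\oP(1/t)$. Thus $Wa=s^2w+\oP(1)$, and
\begin{equation}\label{eq:selfridge}
y=\Psi\hat\beta+t^2w+\oP(1).
\end{equation}
The first $\ell$ coordinates of $Lw$ are $D\Psi^\sT w$. By Eqs.~\eqref{eq:energy} and
\eqref{eq:scales},
\[
t^2\|\Psi^\sT w\|\le t^2\|Lw\|/\lambda_\ell=\OP(t/\lambda_\ell)=\oP(1).
\]
Multiplying Eq.~\eqref{eq:selfridge} by $\Psi^\sT$, which has norm $\OP(1)$, we obtain
$\Psi^\sT\Psi\hat\beta=\Psi^\sT y+\oP(1)$. Proposition \ref{prop:structure}(a) then gives
$\hat\beta=\beta+\oP(1)$. Both terms in Eq.~\eqref{eq:error} are therefore $\oP(1)$.\qed

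\subsection{Proof of Theorem \ref{thm:main} in the underparametrized regime}
\label{sec:under}

Now $Z=VL$. For every $c\in\R^{\ell+N}$,
\[
\|y-Vc\|^2=\|y\|^2-\|b\|^2+\|c-b\|^2+c^\sT(V^\sT V-I)c-2\langle V^\sT y-b,c\rangle .
\]
By Proposition \ref{prop:structure}(b) and (d), the last two terms are $\oP(1)$ whenever
$\|c\|=\OP(1)$. We use this for $c=La$ and $c=La_0$, where
\[
a_0=\Phi(\Phi^\sT\Phi)^{-1}D^{-1}\beta .
\]
The first choice is allowed because $J(a)\le J(0)$ implies
$\|La\|\le\sqrt2\|Za\|\le2\sqrt2\|y\|$. The second is allowed because $La_0=(\beta,sa_0)$ and
$\|a_0\|^2\le2/\lambda_\ell^2$. The inequality $J(a)\le J(a_0)$ thus becomes
\[
\|La-b\|^2\le\|La_0-b\|^2+\gamma\|a_0\|^2+\oP(1)=t^2\|a_0\|^2+\oP(1)=\oP(1),
\]
where the last step uses Eq.~\eqref{eq:scales}. The left-hand side equals
$\|\hat\beta-\beta\|^2+s^2\|a\|^2$. Since $\|U\|=\OP(s^2)$, both terms in Eq.~\eqref{eq:error} are
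$\oP(1)$.\qed

\subsection{Proof of Proposition \ref{prop:structure}}
\label{sec:structure}

\noindent\textbf{Claim (a).}
Apply Lemma \ref{lem:sampling}(a) and (c) to $\xi_i=(\psi_j(x_i))_{j\le\ell}$ and $Y_i=y_i$. Here
$\Sigma=I$ and $\E[Y\xi]=\beta$. By Eq.~\eqref{eq:minkowski} and $\ell\le n^{1-\delta}$, we have
$\rho\le C_r^2n^{1/r-\delta}\log(2n)$, which tends to zero for $r>1/\delta$. This proves the two
statements on $\Psi$. The same argument with $(\phi_j(\theta_i))_{j\le\ell}$ applies to $\Phi$.

\medskip\noindent\textbf{A moment bound.}
Let $v(x)=(\lambda_j\psi_j(x))_{\ell<j\le u}$. For fixed $x$, hypercontractivity bounds the
$L^{2k}(\tau)$ norm of $(\sigma_{>\ell}-\sigma_{>u})(x,\,\cdot\,)$ by $C_k\|v(x)\|$. Also,
$\|v\|_{L^{2k}}^2\le C_k^2\kappa$ by Eq.~\eqref{eq:minkowski}. Adding the bound on $\sigma_{>u}$
from Assumption \ref{ass:conc}(c), we get
\begin{equation}\label{eq:moment}
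\|\sigma_{>\ell}\|_{L^{2k}(\nu\otimes\tau)}^2=O(p^{2\delta_0})\,\kappa .
\end{equation}

\medskip\noindent\textbf{Claim (b).}
By symmetry, take $n\le N$. The $i$-th row of $V$ is $\xi(\theta_i)/\sqrt N$, where
\[
\xi(\theta)=\Big(\phi_1(\theta),\dots,\phi_\ell(\theta),\
\frac{\sigma_{>\ell}(x_1,\theta)}{\sqrt\kappa},\dots,
\frac{\sigma_{>\ell}(x_n,\theta)}{\sqrt\kappa}\Big).
\]
Given $x_1,\dots,x_n$, these rows are i.i.d. Each $\sigma_{>\ell}(x_i,\,\cdot\,)$ is orthogonal to
$\phi_1,\dots,\phi_\ell$, so Proposition \ref{prop:kernel} gives
\[
\Sigma=\E_\theta[\xi\xi^\sT]
=\begin{bmatrix}I_\ell&0\\0&\kappa^{-1}(H_{>\ell}(x_i,x_j))_{i,j\le n}\end{bmatrix}=I+\oP(1).
\]
We apply Lemma \ref{lem:sampling}(a) conditionally on the covariates, with $h=q$ and $r=k$. The
parameter $\rho$ is now random. Jensen's inequality and Eqs.~\eqref{eq:minkowski},
\eqref{eq:moment} give
\begin{equation}\label{eq:rho}
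\E\rho\le q^{1/k-1}\log(2q)\Big(C_k^2\ell+\frac p\kappa\|\sigma_{>\ell}\|_{L^{2k}}^2\Big)
=O(\bar\rho)=o(1).
\end{equation}
The conditional expectation of $\|V^\sT V-\Sigma\|$ is therefore $\oP(1)$, and the claim follows
from the conditional Markov inequality.

\medskip\noindent\textbf{Claim (c).}
The matrix $U$ is the Gram matrix of the sequences $\zeta(\theta_i)/\sqrt N$, where
$\zeta(\theta)=(\lambda_j\phi_j(\theta))_{j>\ell}$. It has the same norm as
$N^{-1}\sum_i\zeta(\theta_i)\zeta(\theta_i)^\sT$. We have
$\|\E[\zeta\zeta^\sT]\|=\lambda_{\ell+1}^2$ and
$\|\zeta(\theta)\|^2=\E_x\sigma_{>\ell}(x,\theta)^2$. By Jensen's inequality and
Eq.~\eqref{eq:moment}, $\|\zeta\|_{L^{2k}}^2=O(p^{2\delta_0})\kappa=O(p^{1+2\delta_0})s^2$. Lemma
\ref{lem:sampling}(b) with $h=q$ and $r=k$, together with Eq.~\eqref{eq:scales}, gives
\[
\E\|U\|\le C\lambda_{\ell+1}^2+O(\bar\rho)\,s^2=o(s^2).
\]

\medskip\noindent\textbf{Claim (d).}
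Here $s^2=\kappa/N$, so $U=s^2I+\oP(s^2)$ by Proposition \ref{prop:kernel}. Next,
$V^\sT y=n^{-1}\sum_iy_i\xi(x_i)$, where $\xi$ is the vector of Claim (b) with the roles of
covariates and weights exchanged. Apply Lemma \ref{lem:sampling}(c) conditionally on the weights.
By Eq.~\eqref{eq:rho}, we obtain $V^\sT y=(\beta,g)+\oP(1)$, where $g\in\R^N$ has entries
$g_i=\kappa^{-1/2}\langle f,\sigma_{>\ell}(\,\cdot\,,\theta_i)\rangle_{L^2}$. Finally, by
Eq.~\eqref{eq:scales},
\[
\E\|g\|^2=\frac N\kappa\sum_{j>\ell}\lambda_j^2\langle f,\psi_j\rangle_{L^2}^2
\le\frac{\lambda_{\ell+1}^2}{s^2}\le p^{-\delta},
\]
so $g=\oP(1)$.\qed

\end{document}
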